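\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\cH}{\mathcal{H}}

\title{Existence of minimizers for the doubly critical Toda system: an isoperimetric proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a compact Riemann surface $(M,g)$ of unit area and Gaussian curvature $K$, consider the Toda system
\[
\begin{cases}
-\Delta u_1=2\rho_1(h_1e^{u_1}-1)-\rho_2(h_2e^{u_2}-1),\\
-\Delta u_2=2\rho_2(h_2e^{u_2}-1)-\rho_1(h_1e^{u_1}-1)
\end{cases}
\]
at the critical values $\rho_1=\rho_2=4\pi$. Extending a theorem of Jost, Lin and Wang, Sun and Zhu showed that a minimizing solution exists if each $h_i\in C^2(M)$ is positive somewhere and satisfies $\Delta\log h_i+4\pi-2K>0$ wherever it is positive. We give a short proof of this result. The whole blow-up analysis is replaced by one explicit pointwise bound for strict subsolutions of Liouville's equation with mass below $8\pi$, which we derive from Bol's isoperimetric inequality.
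\end{abstract}

\section{Introduction}

Throughout, $(M,g)$ is a compact connected Riemann surface without boundary, with area $1$ and Gaussian curvature $K$. The scalar model for our problem is the equation of Kazdan and Warner \cite{KW},
\[
-\Delta u=8\pi(he^u-1).
\]
Its energy is bounded below but not coercive. For positive $h$, Ding, Jost, Li and Wang \cite{DJLW} found a minimizer under a sign condition on $\Delta\log h+8\pi-2K$. They computed the energy of a concentrating sequence and then constructed a test function with smaller energy. The same scheme was later carried out for nonnegative $h$ in \cite{YZ} and for sign-changing $h$ in \cite{SJZ,Z}.

This note concerns the corresponding question for the Toda system. For $u=(u_1,u_2)$, write $\overline{u_i}=\int_Mu_i$ and
\[
E(u)=\frac13\int_M\left(|\nabla u_1|^2+\nabla u_1\cdot\nabla u_2+|\nabla u_2|^2\right).
\]
One seeks to minimize
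\[
J_{\rho_1,\rho_2}(u)=E(u)+\rho_1\overline{u_1}+\rho_2\overline{u_2}
\]
over the set
\[
\cH=\left\{u\in H^1(M)\times H^1(M):\ \int_Mh_1e^{u_1}=\int_Mh_2e^{u_2}=1\right\}.
\]
The starting point is the Moser--Trudinger inequality of Jost and Wang \cite[Theorem 1.3]{JW}: there is a constant $C=C(M,g)$ such that
\begin{equation}\label{JW}
4\pi\sum_{i=1}^2\log\int_Me^{u_i-\overline{u_i}}\le E(u)+C
\qquad\text{for all }u\in H^1(M)\times H^1(M).
\end{equation}
It yields minimizers when $\rho_1,\rho_2<4\pi$. At $\rho_1=\rho_2=4\pi$ it gives only a lower bound, and the Euler--Lagrange system is
\begin{equation}\label{toda}
\begin{cases}
-\Delta u_1=8\pi(h_1e^{u_1}-1)-4\pi(h_2e^{u_2}-1),\\
-\Delta u_2=8\pi(h_2e^{u_2}-1)-4\pi(h_1e^{u_1}-1).
\end{cases}
\end{equation}
The following result is due to Li and Li for $h_1=h_2=1$, and to Jost, Lin and Wang in general.

\begin{thm}[Li--Li \cite{LL}, Jost--Lin--Wang \cite{JLW}]\label{thm-jlw}
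If $h_1,h_2\in C^2(M)$ are positive and $\Delta\log h_i+4\pi-2K>0$ on $M$ for $i=1,2$, then $J_{4\pi,4\pi}$ attains its infimum on $\cH$ at a solution of \eqref{toda}.
\end{thm}

After treating the case of one critical parameter in \cite{SZ1}, Sun and Zhu dropped the positivity assumption from Theorem \ref{thm-jlw}. Theirs is the theorem we reprove.

\begin{thm}[Sun--Zhu {\cite[Theorem 1.4]{SZ2}}]\label{thm-main}
Let $h_1,h_2\in C^2(M)$, and suppose that the sets $M_i^+=\{h_i>0\}$ are nonempty. If
\begin{equation}\label{cond}
\Delta\log h_i+4\pi-2K>0\quad\text{on }M_i^+,\qquad i=1,2,
\end{equation}
then $J_{4\pi,4\pi}$ attains its infimum on $\cH$ at a solution of \eqref{toda}.
\end{thm}

The proof in \cite{SZ2} locates the concentration points by means of Brezis--Merle estimates, an improved Moser--Trudinger inequality and Pohozaev identities. It then takes from \cite{LL,SZ1} the energy of a blow-up sequence and the expansion of a family of test functions. A flow approach for one critical parameter appears in \cite{LSW}.

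The closest recent work is \cite{SZ3}, where Sun and Zhu treat $SU(N+1)$ systems with smooth weights, again by concentration analysis and comparison functions. They observe in \cite[Proposition 1.3]{SZ3} that an inequality such as \eqref{cond}, imposed on all of $M_i^+$, already forces $h_i\ge0$. We use this observation and give a maximum principle proof of it. The main theorem of \cite{SZ3} needs the inequality only on a compact subset of $M_i^+$, so it also covers weights that do take negative values. We do not reprove that more general theorem.

Our argument runs as follows. As in the works above, let $(u_1,u_2)$ minimize $J_{\rho,\rho}$ with $\rho$ slightly below $4\pi$. It suffices to bound $u_1$ and $u_2$ from above. In isothermal coordinates $g=e^\phi|dx|^2$ near a point of $M_1^+$, with $\Delta_0$ the Euclidean Laplacian, the function $w=u_1+\log(2\rho h_1)+\phi$ satisfies
\begin{equation}\label{intro-w}
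\Delta_0w+e^w\ge c>0,\qquad \int e^w\,dx<8\pi.
\end{equation}
Here the constant $c$ comes from \eqref{cond}, and $u_2$ has been discarded because its contribution has a favorable sign. We show in Proposition \ref{prop-key} that \eqref{intro-w} alone bounds $w$ at an interior point where it is nearly maximal. Thus the two components are estimated separately, and we need no limit of a blow-up sequence, no Green function and no test function expansion. Besides standard elliptic theory, the only results we quote are \eqref{JW} and Bol's inequality.

Bol's inequality has long been used for Liouville equations. See Bandle \cite{Ba73,Ba80} and Suzuki \cite{Su}, to whom Lemma \ref{lem-mono} below is essentially due, and also \cite{CL98,CCL}. That the sign of $\Delta\log h+8\pi-2K$ decides whether a bubbling solution has mass above or below $8\pi$ is known from the sharp expansions of Chen and Lin \cite{CL02}, and Jost, Lin and Wang \cite{JLW} used such an expansion for the Toda system. Proposition \ref{prop-key} is an elementary one-sided substitute for these expansions. To our knowledge it is new.

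Section 2 reduces Theorem \ref{thm-main} to an upper bound for subcritical minimizers. Section 3 proves the local estimate, and Section 4 applies it. The letter $C$ stands for constants independent of the approximation parameter $\ep$.

\section{Analysis of the subcritical minimizers}

In this section $h_1$ and $h_2$ satisfy the hypotheses of Theorem \ref{thm-main}.

\begin{lem}[cf.\ {\cite[Proposition 1.3]{SZ3}}]\label{lem-sign}
We have $h_1\ge0$ and $h_2\ge0$ on $M$.
\end{lem}

\begin{proof}
Suppose that the open set $\{h_i<0\}$ is nonempty. Choose a smooth function $\eta$ supported in it with $\int_M\eta=\int_M(4\pi-2K)$, and solve $\Delta\psi=4\pi-2K-\eta$ on $M$. A maximum point $p$ of $h_ie^\psi$ lies in $M_i^+$, so $\eta(p)=0$ and
\[
0\ge\Delta(\log h_i+\psi)(p)=\Delta\log h_i(p)+4\pi-2K(p).
\]
This contradicts \eqref{cond}.
\end{proof}

For $\ep\in(0,2\pi)$ we write $\rho=4\pi-\ep$. The next two lemmas are the usual first steps of the variational method, as in \cite{DJLW,YZ,SZ2}. We include their proofs.

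\begin{lem}\label{lem-sub}
The functional $J_{\rho,\rho}$ has a minimizer $u^\ep=(u_1^\ep,u_2^\ep)$ on $\cH$. It is of class $C^2$ and satisfies
\begin{equation}\label{eq-sub}
-\Delta u_i^\ep=2\rho h_ie^{u_i^\ep}-\rho h_je^{u_j^\ep}-\rho,\qquad\{i,j\}=\{1,2\}.
\end{equation}
Moreover, $\int_Me^{u_i^\ep}\le C$ for $i=1,2$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-sign}, $\cH$ contains the pair of constants $-\log\int_Mh_i$, so $\inf_\cH J_{\rho,\rho}\le C$. Multiplying \eqref{JW} by $\rho/4\pi$ gives
\[
J_{\rho,\rho}(u)\ge\frac{\ep}{4\pi}E(u)+\rho\sum_{i=1}^2\log\int_Me^{u_i}-C.
\]
On $\cH$ we have $\int_Me^{u_i}\ge1/\max_Mh_i$. Hence $J_{\rho,\rho}\ge-C$ on $\cH$, and every $u\in\cH$ with $J_{\rho,\rho}(u)\le\inf_\cH J_{\rho,\rho}+1$ satisfies
\[
E(u)\le C/\ep,\qquad\int_Me^{u_i}\le C.
\]
For such $u$, Jensen's inequality gives $\overline{u_i}\le C$, while $\rho(\overline{u_1}+\overline{u_2})=J_{\rho,\rho}(u)-E(u)\ge-C/\ep$. For fixed $\ep$, a minimizing sequence is therefore bounded in $H^1$. The map $f\mapsto e^f$ takes weakly convergent sequences in $H^1(M)$ to convergent sequences in each $L^q(M)$, $q<\infty$. So a weak limit lies in $\cH$ and is a minimizer. Its Euler--Lagrange equations are $-\frac13\Delta(2u_i^\ep+u_j^\ep)=\rho(h_ie^{u_i^\ep}-1)$. These are equivalent to \eqref{eq-sub}, and elliptic regularity gives $u_i^\ep\in C^2(M)$.
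\end{proof}

\begin{lem}\label{lem-red}
If $u_1^\ep\le C$ and $u_2^\ep\le C$ on $M$ along some sequence $\ep\to0$, then the conclusion of Theorem \ref{thm-main} holds.
\end{lem}

\begin{proof}
The right side of \eqref{eq-sub} is then uniformly bounded, so $u_i^\ep-\overline{u_i^\ep}$ is bounded in $C^{1,1/2}(M)$. The constraint gives $-\log\max_Mh_i\le\max_Mu_i^\ep\le C$, so the means are bounded too. A subsequence of $u^\ep$ converges in $C^1$ to some $u\in\cH$, which solves \eqref{toda} weakly and hence classically. For every $v\in\cH$,
\[
J_{4\pi,4\pi}(u)=\lim_{\ep\to0}J_{\rho,\rho}(u^\ep)\le\lim_{\ep\to0}J_{\rho,\rho}(v)=J_{4\pi,4\pi}(v).\qedhere
\]
\end{proof}

\section{The upper bound for strict subsolutions}

This section takes place in $\mathbb{R}^2$, and integrals are Euclidean. We write $B_r(x)$ for open disks and put $B_r=B_r(0)$.

We use Bol's isoperimetric inequality \cite{Bol,Ba80,Su} in the following form; see also \cite[Proposition 2.1]{GM}. \emph{If $w\in C^2(B_R)$ satisfies $\Delta_0w+e^w\ge0$ and $\int_{B_R}e^w\le8\pi$, then for $0<r<R$,}
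\begin{equation}\label{bol}
\left(\int_{\partial B_r}e^{w/2}\,ds\right)^2\ge\frac12\left(\int_{B_r}e^w\right)\left(8\pi-\int_{B_r}e^w\right).
\end{equation}

\begin{lem}[cf.\ \cite{Ba73,Su}]\label{lem-mono}
Let $w\in C^2(\overline{B_R})$ satisfy $\Delta_0w+e^w\ge0$. Put $m(r)=\int_{B_r}e^w$, suppose that $m(R)<8\pi$, and define $a>0$ by
\[
8\pi-m(R)=\frac{8\pi}{1+aR^2}.
\]
Then
\begin{equation}\label{mono}
e^{w(0)}\le8a\qquad\text{and}\qquad8\pi-m(r)\ge\frac{8\pi}{1+ar^2}\quad\text{for }0<r\le R.
\end{equation}
In particular,
\begin{equation}\label{small}
m(R)\le4\pi\quad\Longrightarrow\quad e^{w(0)}\le8/R^2.
\end{equation}
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, the left side of \eqref{bol} is at most $2\pi rm'(r)$. Thus $4\pi rm'\ge m(8\pi-m)$, and the function
\[
Q(r)=\frac{m(r)}{r^2(8\pi-m(r))}\qquad\text{satisfies}\qquad
\frac{Q'}{Q}=\frac{8\pi m'}{m(8\pi-m)}-\frac2r\ge0.
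\]
Therefore $e^{w(0)}/8=Q(0+)\le Q(r)\le Q(R)=a$, which is \eqref{mono}. If $m(R)\le4\pi$, then $a\le R^{-2}$, and \eqref{small} follows.
\end{proof}

The bound $e^{w(0)}\le8a$ degenerates as $m(R)\to8\pi$. The next result shows that it stays finite when the differential inequality is strict.

\begin{prop}\label{prop-key}
Let $c,R>0$, and let $w\in C^2(\overline{B_{2R}})$ satisfy
\[
\Delta_0w+e^w\ge c\ \text{ in }B_{2R},\qquad
\int_{B_{2R}}e^w<8\pi,\qquad
w\le w(0)+\log2\ \text{ in }B_R.
\]
Then
\[
e^{w(0)}\le\frac8{R^2}\exp\left(1+\frac{68}{cR^2}\right).
\]
\end{prop}

\begin{proof}
\emph{Step 1: decay away from the center.} Let $0<|x|<R$. The disks of radius $|x|/2$ centered at $0$ and at $x$ are disjoint and lie in $B_{2R}$. So the integral of $e^w$ over one of them is less than $4\pi$. If $z\in\{0,x\}$ is the center of that disk, \eqref{small} gives $e^{w(z)}\le32/|x|^2$. In either case $e^{w(x)}\le2e^{w(z)}$, so
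\begin{equation}\label{decay}
|x|^2e^{w(x)}\le64\qquad\text{in }B_R.
\end{equation}

\emph{Step 2: a smaller subsolution.} Put $\delta=c/68$ and $v=w-\delta|x|^2$. Since $e^v\ge e^w(1-\delta|x|^2)$, estimate \eqref{decay} gives
\[
\Delta_0v+e^v\ge\Delta_0w+e^w-4\delta-\delta|x|^2e^w\ge c-68\delta=0\qquad\text{in }B_R.
\]
Also $v\le w$, so Lemma \ref{lem-mono} applies to $v$. From now on $m(r)=\int_{B_r}e^v$, and $a$ is the number that the lemma associates with $v$.

\emph{Step 3: comparison of the masses.} Since $e^w\ge e^v(1+\delta|x|^2)$ and $\int_{B_R}e^w<8\pi$,
\begin{equation}\label{upper}
\delta\int_{B_R}|x|^2e^v\le8\pi-m(R)=\frac{8\pi}{1+aR^2}.
\end{equation}
On the other hand, integration by parts and \eqref{mono} give
\begin{align}
\int_{B_R}|x|^2e^v
&=\int_0^R2r\,\bigl(m(R)-m(r)\bigr)\,dr
\ge8\pi\int_0^R2r\left(\frac1{1+ar^2}-\frac1{1+aR^2}\right)dr\nonumber\\
&=8\pi\left(\frac{\log(1+aR^2)}{a}-\frac{R^2}{1+aR^2}\right).\label{lower}
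\end{align}
Together, \eqref{upper} and \eqref{lower} yield
\[
\log(1+aR^2)\le\frac{a}{1+aR^2}\left(R^2+\frac1\delta\right)\le1+\frac1{\delta R^2}.
\]
Since $e^{w(0)}=e^{v(0)}\le8a$, the proposition follows.
\end{proof}

\begin{rem}
For the standard bubble $8a/(1+a|x|^2)^2$ with $a$ large, the mass outside $B_R$ is of order $1/a$, while the second moment in $B_R$ is of order $(\log a)/a$. The proof above exploits this logarithm. It is the same one that appears in the test function expansions of \cite{DJLW,LL,SZ2}.
\end{rem}

\section{End of the proof of Theorem \ref{thm-main}}

By Lemma \ref{lem-red} and symmetry in the two indices, it is enough to show that $\max_Mu_1^\ep$ stays bounded above as $\ep\to0$. Suppose instead that, along a sequence $\ep\to0$,
\begin{equation}\label{blow}
\max_Mu_1^\ep=u_1^\ep(x_\ep)\to+\infty,\qquad x_\ep\to p.
\end{equation}
Take isothermal coordinates centered at $p$, defined in a neighborhood of $\overline{B_1}$, with $g=e^\phi|dx|^2$. Then $\Delta_0=e^\phi\Delta$ and $\Delta_0\phi=-2Ke^\phi$. In each of the two cases below we fix a radius $R<1/3$ independent of $\ep$. We then take $\ep$ so small that $B_{2R}(x_\ep)\subset B_{3R}$. Recall from Lemma \ref{lem-sign} that $h_1,h_2\ge0$.

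\medskip
\noindent\textbf{Case 1: $h_1(p)=0$.}
By Lemma \ref{lem-sub}, there is $\Lambda>0$ independent of $\ep$ with $\int_{B_1}e^{u_1^\ep}\,dx\le\Lambda$. Choose $R$ so that $8\pi h_1e^\phi\le4\pi/\Lambda$ in $B_{3R}$, and put $w=u_1^\ep+\log(4\pi/\Lambda)$. Dropping the last two terms of \eqref{eq-sub}, which are nonpositive, we find
\[
-\Delta_0w\le8\pi h_1e^\phi e^{u_1^\ep}\le e^w\quad\text{in }B_{3R},\qquad\int_{B_{3R}}e^w\,dx\le4\pi.
\]
Applying \eqref{small} on $B_R(x_\ep)$ gives $e^{w(x_\ep)}\le8/R^2$, contrary to \eqref{blow}.

\medskip
\noindent\textbf{Case 2: $h_1(p)>0$.}
By continuity and \eqref{cond}, we can choose $R$ and $c>0$ so that, on $\overline{B_{3R}}$ and for all small $\ep$,
\begin{equation}\label{choice}
0<\max(h_1e^\phi)\le2\min(h_1e^\phi),\qquad
e^\phi\,(\Delta\log h_1+\rho-2K)\ge c.
\end{equation}
Put $w=u_1^\ep+\log(2\rho h_1)+\phi$, which belongs to $C^2(\overline{B_{3R}})$. By \eqref{eq-sub}, \eqref{choice} and $h_2\ge0$,
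\[
\Delta_0w+e^w=e^\phi\left(\Delta\log h_1+\rho-2K+\rho h_2e^{u_2^\ep}\right)\ge c\qquad\text{in }B_{3R}.
\]
Because $h_1\ge0$ and $u^\ep\in\cH$,
\[
\int_{B_{3R}}e^w\,dx\le2\rho\int_Mh_1e^{u_1^\ep}=2\rho<8\pi.
\]
Finally, $x_\ep$ is a maximum point of $u_1^\ep$, so \eqref{choice} gives $w\le w(x_\ep)+\log2$ in $B_{3R}$. Proposition \ref{prop-key}, applied on $B_{2R}(x_\ep)$, now yields
\[
2\rho\,h_1(x_\ep)\,e^{\phi(x_\ep)}\,e^{u_1^\ep(x_\ep)}\le\frac8{R^2}\exp\left(1+\frac{68}{cR^2}\right).
\]
Since $h_1(x_\ep)\to h_1(p)>0$, this again contradicts \eqref{blow}.

\medskip
Both cases are impossible, and Theorem \ref{thm-main} is proved. \hfill$\square$

\end{document}
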